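\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\dom}{\mathbf{d}}
\newcommand{\ran}{\mathbf{r}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\U}{\mathsf{U}}

\begin{document}

\title[The degree of a Tarski matrix]{The degree of a Tarski matrix over a Boolean inverse monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kudryavtseva, Lawson, Lenz and Resende proved that a Boolean inverse monoid has an invariant mean exactly when it has no Tarski matrix of any degree.
We determine what each individual degree detects.
Our main theorem says that there is no Tarski matrix of degree $n$ if, and only if, any $n+1$ elements have a common invariant mean, and if, and only if, any $n$ amenable submonoids have one.
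A further equivalent condition is that every action of $\Gamma$ by units has an invariant mean, where $\Gamma$ is any fixed free product of finite and infinite cyclic groups with $n-1<-\chi(\Gamma)\leq n$.
The monoid is arbitrary throughout.
\end{abstract}

\maketitle

\section{Introduction}

The point of view of this paper is that the degree of a Tarski matrix has an exact meaning: it counts the partial symmetries needed to rule out an invariant mean.
Tarski \cite{Tarski} proved that a pseudogroup acting on all the subsets of a set either has an invariant mean or packs two copies of the set into one.
Kudryavtseva, Lawson, Lenz and Resende \cite[Theorem~3.13]{KLLR} found the form this takes in an arbitrary Boolean inverse monoid.
Either there is an invariant mean or, for some $n$, one can pack $n+1$ copies of the identity into $n$ copies.
Such a packing is a Tarski matrix of degree $n$.
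Their theorem gives no information about $n$, and the examples of Ara and Exel \cite{AE} show that there is no universal bound.
Wehrung's book \cite{W17} treats the resulting type monoids systematically, and Boldrini and Prasad \cite{BP} have shown that comparison can fail even for minimal, topologically free actions.

There has been recent progress in the positive direction.
Glasner and Liu \cite{GL} proved comparison for zero-dimensional actions of amenable groups, and their method was carried over to amenable groupoids by Elek and Tim\'ar \cite{ET} and by Liu, Ma and Wu \cite{LMW}.
It follows from \cite[Theorem~B]{LMW} that degree one suffices whenever the groupoid of the monoid is Hausdorff and amenable.
We shall give a description of the degree that is valid for every Boolean inverse monoid, and which contains this as a first case.

We follow the terminology of \cite{KLLR}, and cite results by their numbers in the arXiv version of that paper.
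A {\em Boolean monoid} is an inverse monoid $S$ with zero whose idempotents form a Boolean algebra $E(S)$, in which compatible pairs have joins, and in which multiplication distributes over these joins.
We write $\dom(s)=s^{-1}s$ and $\ran(s)=ss^{-1}$, and $\U(S)$ for the group of units.
Each $s\in S$ acts on the Stone space $X$ of $E(S)$ as a homeomorphism from the clopen set $\dom(s)$ to the clopen set $\ran(s)$.
A {\em rook matrix} is a matrix over $S$ in which the entries of each row have orthogonal ranges and the entries of each column have orthogonal domains.
A {\em Tarski matrix of degree $n$} is an $n\times(n+1)$ rook matrix in which the domains in each column have join $1$.

The key notion for us is invariance under part of the monoid.
A {\em mean} is a finitely additive function $\mu\colon E(S)\to[0,1]$ with $\mu(1)=1$.
It is {\em invariant} under a subset $A\subseteq S$ if
$$\mu(\dom(se))=\mu(\ran(se))\quad\mbox{for all } s\in A \mbox{ and } e\in E(S).$$
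When $A=S$ this is an invariant mean in the sense of \cite{KLLR}.
Several subsets have a {\em common invariant mean} if some mean is invariant under their union.
We call a submonoid $R$ {\em amenable} if its elements induce the same partial homeomorphisms of $X$ as the compact open bisections of some Hausdorff, topologically amenable, ample groupoid with unit space $X$.
Finally, for a free product $\Gamma=G_{1}\ast\cdots\ast G_{r}$ of amenable groups, put
$$\chi(\Gamma)=1-\sum_{i=1}^{r}\left(1-\frac{1}{|G_{i}|}\right),$$
where $1/\infty=0$.
If the factors are finite or infinite cyclic, this is the usual Euler characteristic.\\

\noindent
{\bf Convention. }Throughout, $S$ is a Boolean monoid with $0\neq1$.
A {\em submonoid} always contains $E(S)$ and is closed under inverses and compatible joins.
Groups are discrete, and degrees of Tarski matrices are at least $1$.\\

Our main theorem is Theorem~\ref{thm:main}.
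It states that $S$ has no Tarski matrix of degree $n$ precisely when any $n+1$ elements have a common invariant mean, precisely when any $n$ amenable submonoids have one, and precisely when any $n+1$ amenable groups of units have one.
It also shows that a single free product $\Gamma$ with $n-1<-\chi(\Gamma)\leq n$ serves as a test group for degree $n$.
There are no hypotheses of countability, minimality or freeness on $S$.
The main theorem of \cite{KLLR} is recovered by letting $n$ vary, and the least degree of a Tarski matrix is computed in Corollary~\ref{cor:degree}.

Two ideas are borrowed from other subjects.
To construct Tarski matrices we round the cumulative amounts moved by a continuous flow, as is done in load balancing \cite{FGS}.
For the converse we contract a forest and count the remaining edges, as in Gaboriau's induction formula for cost \cite{Gab}.
The statements about general amenable groups and submonoids also use two results of \cite{GL,LMW}, quoted as Theorem~\ref{thm:quoted}.

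\section{Preliminary results and examples}

In this section we fix a geometric language, extract the structure carried by a Tarski matrix, and prove the consequence of amenability that we shall need.

\subsection{Basics}

We identify an idempotent with its clopen subset of $X$ and with the characteristic function of that subset.
Let $C$ be the vector space of locally constant real functions on $X$, and let $C^{+}$ consist of those whose values are non-negative integers.
Means are then the positive linear functionals on $C$ with $\mu(1)=1$.

An {\em $S$-map} is a map from a clopen set to $X$ that agrees with an element of $S$ on each part of a finite clopen partition.
By taking an orthogonal join, we see that every injective $S$-map is the action of an element of $S$.
In particular, every bijective $S$-map $X\to X$ is the action of a unit.

The type monoid $\T(S)$ is constructed in \cite[Section~3]{KLLR}.
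Reading off the entries of rook matrices gives the following description.
There is an additive surjection $a\mapsto[a]$ from $C^{+}$ to $\T(S)$, and $[a]=[b]$ if, and only if,
$$a=\sum_{i}\dom(s_{i})\quad\mbox{and}\quad b=\sum_{i}\ran(s_{i})$$
for some finite family $(s_{i})$ in $S$.
Thus $\T(S)$ depends only on the action of $S$ on $X$, and it is the clopen type semigroup used in \cite{GL,LMW}.
It is a refinement monoid \cite{W17}, and it carries the algebraic preorder.
Every invariant mean of $S$ induces an additive map on it.

Put $\uu=[1]$.
By \cite[Lemma~3.12]{KLLR}, there is a Tarski matrix of degree $n$ if, and only if, $(n+1)\uu\leq n\uu$.
In that case $k\uu\leq n\uu$ for all $k$.
Likewise, the local monoid $eSe$ has a Tarski matrix of degree $m$ if, and only if, $(m+1)[e]\leq m[e]$, since a family witnessing this inequality lies in $eSe$.

For $A\subseteq S$, let $B(A)\subseteq C$ be the span of the functions $\ran(se)-\dom(se)$ with $s\in A$ and $e\in E(S)$.
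A mean is invariant under $A$ exactly when it vanishes on $B(A)$.

\begin{lemma}\label{lem:separation}
Let $h\in C$ and suppose that $\mu(h)>0$ for every mean $\mu$ invariant under $A$.
Then $h+\varphi>0$ everywhere for some $\varphi\in B(A)$, which may be chosen as a rational combination of the spanning functions.
In particular, if $A$ has no invariant mean then $B(A)$ contains an everywhere positive function.
\end{lemma}
\begin{proof}
The everywhere positive functions form an open convex cone for the supremum norm.
If this cone misses $h+B(A)$, then the Hahn--Banach theorem gives a linear functional $\mu$ that is positive on the cone and non-positive on $h+B(A)$.
It vanishes on $B(A)$, so after normalization it is an $A$-invariant mean with $\mu(h)\leq0$, a contradiction.
The coefficients can be made rational because the cone is open.
For the last statement take $h=0$.
\end{proof}

\subsection{Paradoxicality}

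We first put a Tarski matrix into a convenient form.

\begin{lemma}\label{lem:children}
Suppose that $S$ has a Tarski matrix of degree $n$, and let $K\geq1$.
Then there are a locally constant function $j\colon X\to\{1,\ldots,n\}$ and $S$-maps $p_{1},\ldots,p_{K}\colon X\to X$ without fixed points such that the map $(x,k)\mapsto(p_{k}x,j(x))$ is injective.
\end{lemma}
\begin{proof}
Put $K'=n(K+1)$.
Since $K'\uu\leq n\uu$, there is an $n\times K'$ rook matrix $(a_{ik})$ in which the domains in each column have join $1$.
It defines an injection
$$v\colon X\times\{1,\ldots,K'\}\to X\times\{1,\ldots,n\},\qquad v(x,k)=(a_{ik}x,i)\mbox{ for }x\in\dom(a_{ik}).$$
Fix $x$.
At least $K+1$ of the pairs $v(x,k)$ have the same second coordinate.
Their first coordinates are distinct, so $K$ of them differ from $x$.
The same $K$ indices and the same second coordinate work throughout a clopen neighbourhood of $x$.
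By compactness we may make these choices on the parts of a finite clopen partition, and this defines the $p_{k}$ and $j$.
\end{proof}

The next lemma replaces a Tarski matrix by units at an additive cost.
The constant $4$ will later be improved to $1$.

\begin{lemma}\label{lem:units}
If $S$ has a Tarski matrix of degree $n$, then some $n+4$ units of $S$ have no common invariant mean.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:children} with $K=2n+1$.
For each $x$, either $n+1$ of the indices $k$ satisfy $j(p_{k}x)=j(x)$, or $n+1$ of them do not.
These conditions are clopen.
After discarding and renumbering on the parts of a clopen partition, we therefore have maps $p_{1},\ldots,p_{n+1}$ as in that lemma and a clopen set $Y$ with the following property:
the equality $j(p_{k}x)=j(x)$ holds for every $k$ if $x\in Y$, and for no $k$ if $x\notin Y$.
Put $X_{i}=j^{-1}(i)$.
For fixed $i$, the maps $p_{k}$ are injective on $X_{i}$ and the sets $p_{k}X_{i}$ are pairwise disjoint.

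Let $Z_{i}=X_{i}\setminus Y$.
The sets $Z_{i},p_{1}Z_{i},\ldots,p_{n+1}Z_{i}$ are pairwise disjoint, because $p_{k}Z_{i}$ misses $X_{i}$.
So there is a unit $g_{i}$ that acts by the cycles
$$x\mapsto p_{1}x\mapsto\cdots\mapsto p_{n+1}x\mapsto x\qquad(x\in Z_{i})$$
and fixes all other points.

For $x\in Y$, the point $p_{k}x$ determines $j(x)$.
Hence $(x,k)\mapsto p_{k}x$ is injective on $Y\times\{1,\ldots,n+1\}$.
So there is a unit $g_{0}$ that acts by the cycles $p_{1}x\mapsto\cdots\mapsto p_{n+1}x\mapsto p_{1}x$ for $x\in Y$ and fixes all other points.

Since $p_{1}$ has no fixed points, $Y$ has a finite clopen partition into sets $P$ with $p_{1}P\cap P=\emptyset$.
Colour these sets one at a time, giving each point $x$ the least colour not already given to $p_{1}x$ or to the preimage of $x$ under $p_{1}|_{Y}$.
This partitions $Y$ into three clopen sets $Y_{l}$ with $p_{1}Y_{l}\cap Y_{l}=\emptyset$.
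Let $\sigma_{l}$ be a unit that exchanges $x$ and $p_{1}x$ for $x\in Y_{l}$.

The map $p_{k}$ agrees with $g_{i}^{k}$ on $Z_{i}$ and with $g_{0}^{k-1}\sigma_{l}$ on $Y_{l}$.
A mean $\mu$ invariant under $g_{0},\ldots,g_{n},\sigma_{1},\sigma_{2},\sigma_{3}$ would therefore satisfy $\mu(p_{k}X_{i})=\mu(X_{i})$, and so $(n+1)\mu(X_{i})\leq1$.
Summing over $i$ gives $n+1\leq n$, which is absurd.
\end{proof}

If the identity is divided into $L$ equal parts, one expects each part to have degree about $nL$.
A suitable division does better, and achieves about $(n-1)L$.

\begin{lemma}\label{lem:tower}
Suppose that $S$ has a Tarski matrix of degree $n$.
Let $L\geq1$ and put $m=(n-1)(L+1)+1$.
Then there are idempotents $e\neq0$ and $f$, and elements $v_{0},v_{1},\ldots,v_{L}$, with the following properties.
\begin{enumerate}
\item $\dom(v_{1})=\cdots=\dom(v_{L})=e$, and $X$ is the disjoint union of $f,\ran(v_{1}),\ldots,\ran(v_{L})$.
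\item $\dom(v_{0})=f$ and $\ran(v_{0})\leq e$.
\item The local monoid $eSe$ has a Tarski matrix of degree $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:children} with $K=\max(L^{2},n+1)$.
Regard $(x,k)$ as an edge from $x$ to $p_{k}x$.
Each point is the start of $K$ edges and the end of at most $n$.
The {\em star} of $x$ is the set $\{x,p_{1}x,\ldots,p_{K}x\}$, which has $K+1$ elements.

Each point has a clopen neighbourhood whose points have pairwise disjoint stars.
Cover $X$ by finitely many such neighbourhoods and go through them in turn, selecting the points whose stars miss all stars selected earlier.
We obtain a clopen set $F$ whose points have pairwise disjoint stars, such that the union $U$ of these stars is clopen and meets every star.
For $x\notin U$, let $k(x)$ be the least $k$ with $p_{k}x\in U$.
Define an $S$-map $\pi\colon X\to F$ by sending the star of $z\in F$ to $z$, and putting $\pi(x)=\pi(p_{k(x)}x)$ for $x\notin U$.

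For $a\in C^{+}$, let $\pi_{\ast}a$ be the function obtained by summing $a$ over the fibres of $\pi$, extended by zero off $F$.
Then $[\pi_{\ast}a]=[a]$.
Put $\ell=\pi_{\ast}1$, so that $[\ell]=\uu$ and $\ell>L^{2}$ on $F$.

Delete the edges $(z,k)$ with $z\in F$ and the edges $(x,k(x))$ with $x\notin U$.
Each deleted edge has both ends in one fibre, and the fibre over $z$ contains exactly $\ell(z)-1$ of them.
Let $a(x)$ and $b(x)$ be the numbers of remaining edges that start and end at $x$, respectively.
Then $[a]=[b]$.
Let $y$ be the function equal to $(n-1)\ell+1$ on $F$ and zero elsewhere.
On $F$ we have
$$\pi_{\ast}a=K\ell-(\ell-1)\geq y+\ell\quad\mbox{and}\quad\pi_{\ast}b\leq n\ell-(\ell-1)=y.$$
Thus $[y]+\uu\leq[y]$, and so $k\uu\leq[y]$ for every $k$.

Partition $F$ into clopen sets $P$ such that $\pi^{-1}P$ is a disjoint union of clopen {\em levels}, each mapped bijectively onto $P$ by $\pi$.
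On $P$ write $\ell=qL+q'$ with $0\leq q'<L$, and note that $q\geq L$.
Arrange the levels over $P$ into $q$ lists of length $L$, with $q'$ levels left over.
Let $e$ be the union of the first levels of all the lists, and let $v_{i}$ carry the first level of each list to its $i$th level.
Let $f$ be the union of the levels left over.
Since $q'\leq q$, these can be carried to distinct first levels, and this defines $v_{0}$.
Finally, $\ell\leq(L+1)q$ gives $y\leq mq$, and hence
$$(m+1)[e]\leq(m+1)\uu\leq[y]\leq m[e].\qedhere$$
\end{proof}

\subsection{Amenability}

We begin with the example that connects amenability to Tarski matrices.

\begin{example}\label{ex:row}
The submonoid $R$ generated by the entries $a_{1},\ldots,a_{k}$ of one row of a rook matrix is amenable.
Indeed, the ranges $\ran(a_{i})$ are disjoint, so the maps $a_{i}^{-1}$ combine to give a local homeomorphism $f$ from a clopen set to $X$.
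Its Deaconu--Renault groupoid consists of the triples $(x,p-q,y)$ with $f^{p}x=f^{q}y$.
This groupoid is Hausdorff and ample, and its compact open bisections induce the same partial homeomorphisms as $R$.

Its amenability is well known \cite{Renault}, and can be seen without any countability assumption as follows.
Put $\gamma_{i}(x)=(x,i',f^{i'}x)$, where $i'\leq i$ is largest such that $f^{i'}x$ is defined.
The average of the point masses at $\gamma_{0}(x),\ldots,\gamma_{N-1}(x)$ depends continuously on $x$.
The generating arrow $(x,1,fx)$ carries the average for $fx$ to within $2/N$ of the average for $x$ in the $\ell^{1}$-norm.
\end{example}

Part (1) below is contained in \cite[Theorem~A(i)]{GL}, and part (2) is contained in \cite[Theorem~B]{LMW}.
Neither assumes minimality, freeness or metrizability.

\begin{theorem}[Glasner--Liu; Liu--Ma--Wu]\label{thm:quoted}
Let $R$ be a submonoid of $S$ and let $a,b\in\T(R)$.
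\begin{enumerate}
\item Suppose that $R$ is generated by $E(S)$ and a countably infinite amenable group of units.
If $\mu(a)<\mu(b)$ for every invariant mean $\mu$ of $R$, then $a\leq b$.
\item Suppose that $R$ is amenable. If $3a\leq2b$, then $a\leq b$.
\end{enumerate}
\end{theorem}

We need an analogue of (1) in the setting of (2).
It rests on two facts about refinement that go back to Wehrung \cite{W92}, whose short proofs we include.

\begin{lemma}\label{lem:refinement}
The following hold in every refinement monoid, for all $k\geq1$.
\begin{enumerate}
\item If $x\leq ky$, then there is $z$ with $z\leq x$, $z\leq y$ and $x\leq kz$.
\item If $x+v\leq y+v$, then $x\leq y+\varepsilon$ for some $\varepsilon$ with $k\varepsilon\leq v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $k=1$ take $z=x$.
Otherwise write $x=x_{1}+x_{2}$ with $x_{1}\leq y$ and $x_{2}\leq(k-1)y$, and choose $z_{2}$ for $x_{2}$ by induction.
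Refining the two decompositions of $y$ given by $x_{1}\leq y$ and $z_{2}\leq y$, we get $x_{1}=p+q$ and $z_{2}=p+q'$ with $p+q+q'\leq y$.
Take $z=p+q+q'$.

(2) Refine an equation $x+v+w=y+v$.
This gives $x=x'+x_{1}$, $v=v'+v_{1}$ and $y=x'+y_{1}$, with $v'\leq y_{1}$ and $x_{1}+v_{1}\leq v$.
In particular $x_{1}+v_{1}\leq y_{1}+v_{1}$, so the step can be repeated.
After $k$ steps we have $x_{1}\geq\cdots\geq x_{k}$, together with $x_{1}+\cdots+x_{k}\leq v$ and $x\leq y+x_{k}$.
Take $\varepsilon=x_{k}$.
\end{proof}

The strategy of the next proof is that of \cite{GL}: match most of $a$ with part of $b$, and absorb the remainder using Theorem~\ref{thm:quoted}(2).

\begin{proposition}\label{prop:comparison}
Let $R$ be an amenable submonoid and let $a,b\in\T(R)$.
Suppose that $b$ is an order-unit and that $\mu(a)<\mu(b)$ for every invariant mean $\mu$ of $R$, if there are any.
Then $b=a+c$ for some order-unit $c$.
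\end{proposition}
\begin{proof}
We work in $\T(R)$.
Iterating Theorem~\ref{thm:quoted}(2) shows that $3^{i}x\leq2^{i}y$ implies $x\leq y$.
Consequently:
\begin{equation}\label{eq:divide}
\mbox{given $k,p\geq1$, there is $k'$ such that $k'x\leq py$ always implies $kx\leq y$.}
\end{equation}
Represent $a$ and $b$ by functions, apply Lemma~\ref{lem:separation} to their difference, and clear denominators.
We obtain $N\geq1$ and $s_{i}\in R$ with
$$Na+1+\sum_{i}\dom(s_{i})\leq Nb+\sum_{i}\ran(s_{i})$$
as functions.
Thus $Na+\uu+v\leq Nb+v$ for some type $v$.
Fix $m$ with $a\leq m\uu$ and $\uu\leq mb$.

By a {\em splitting} we mean a pair of equations $a=d+a'$ and $b=d+b'$.
For any splitting and any $k$, apply Lemma~\ref{lem:refinement}(2) to cancel $v+Nd$, and then use \eqref{eq:divide}.
This gives $\varepsilon$ with
\begin{equation}\label{eq:error}
Na'+\uu\leq Nb'+\varepsilon\quad\mbox{and}\quad k\varepsilon\leq\uu.
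\end{equation}

We claim that for every $k$ some splitting has $ka'\leq\uu$.
By \eqref{eq:divide}, it suffices to obtain $ka'\leq(Nm+1)\uu$ for every $k$.
Choose $k'$ such that $k'x\leq k\uu$ implies $x\leq\uu$, and start with $a_{0}=a$ and $b_{0}=b$.
Given a splitting with remainders $a_{i}$ and $b_{i}$, \eqref{eq:error} yields $a_{i}\leq Nb_{i}+\varepsilon_{i}$ with $k'\varepsilon_{i}\leq\uu$.
By refinement and Lemma~\ref{lem:refinement}(1), there is $z_{i}$ below both $a_{i}$ and $b_{i}$ with $a_{i}\leq Nz_{i}+\varepsilon_{i}$.
Write $a_{i}=z_{i}+a_{i+1}$ and $b_{i}=z_{i}+b_{i+1}$ to get the next splitting.
The choice of $k'$ gives $\sum_{i<k}\varepsilon_{i}\leq\uu$.
Therefore
$$ka_{k}\leq\sum_{i<k}a_{i}\leq N\sum_{i<k}z_{i}+\uu\leq Na+\uu\leq(Nm+1)\uu,$$
which proves the claim.

Now choose $k$ such that $kx\leq2(N+m)y$ always implies $2x\leq y$.
Take a splitting with $ka'\leq\uu$, and take $\varepsilon$ as in \eqref{eq:error}.
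We have $\varepsilon\leq\uu\leq md+mb'$.
By refinement and Lemma~\ref{lem:refinement}(1), there is $z$ below both $d$ and $\varepsilon$ with $\varepsilon\leq mz+mb'$.
Put $x=a'+z$ and $y=b'+z$.
Then $\uu\leq(N+m)y$ and $kx\leq2\uu$, so $y=2x+w$ for some $w$.
Writing $d=d'+z$, we find that $a=d'+x$ and $b=d'+y=a+c$, where $c=x+w$.
Since $y\leq2c$, the element $c$ is an order-unit.
\end{proof}

\section{The existence of Tarski matrices}

We now relate Tarski matrices of a given degree to families without a common invariant mean.
Fix $0<\eta<1$, and assign {\em weights} to three kinds of subset of $S$:
\begin{itemize}
\item a single element has weight $1$;
\item an amenable subgroup $G$ of $\U(S)$ has weight $1-1/|G|$;
\item an amenable submonoid has weight $1+\eta$.
\end{itemize}
The first of the two results behind the main theorem is the following.

\begin{theorem}[The weight bound]\label{thm:weights}
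Let $n\geq0$.
Suppose that finitely many subsets of these three kinds have total weight at most $n+1$ and have no common invariant mean.
Then $(n+1)\uu\leq n\uu$ in $\T(S)$.
\end{theorem}

The proof imitates the real-valued process $t\mapsto t\varphi$ using whole tokens.
In the definition below, $q(t)$ is the net number of tokens gained by each point, and $\beta(t)$ is the type of the tokens in transit.\\

\noindent
{\bf Definition. }Let $\varphi,c\in C$.
We say that $\varphi$ can be {\em rounded with margin $c$} if there are integer-valued functions $q(t)\in C$ and types $\beta(t)\in\T(S)$, for real $t>0$, such that the following hold.
\begin{description}
\item[{\rm (R1)}] $q(t)\geq t\varphi-c$.
\item[{\rm (R2)}] For each $t$ and all $t'$ sufficiently close to $t$, we have $q(t)\leq q(t')$ and $\beta(t)=\beta(t')+[q(t')-q(t)]$.
\item[{\rm (R3)}] For all sufficiently small $t$, we have $q(t)\leq0$ and $\beta(t)=[-q(t)]$.
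\end{description}

A margin may always be increased.
If $\varphi$ and $\varphi'$ can be rounded with margins $c$ and $c'$, then adding the data shows that $\varphi+\varphi'$ can be rounded with margin $c+c'$.

\begin{lemma}\label{lem:time}
If an everywhere positive function $\varphi\in C$ can be rounded with margin $n+1$, then $(n+1)\uu\leq n\uu$.
\end{lemma}
\begin{proof}
By (R1) we have $n+q(t)\geq t\varphi-1>-1$.
Since it is integer-valued, $n+q(t)$ belongs to $C^{+}$.
By (R2), the type $[n+q(t)]+\beta(t)$ is a locally constant function of $t\in(0,\infty)$, and hence is constant.
By (R3) its value is $n\uu$.
For large $t$, (R1) gives $n+q(t)\geq n+1$.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $s_{1},\ldots,s_{k}$ have the same domain $e$, and let $\lambda_{1},\ldots,\lambda_{k}$ be real numbers with sum zero.
Then $\sum_{i}\lambda_{i}\ran(s_{i})$ can be rounded with margin $(1-1/k)\sum_{i}\ran(s_{i})$.
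\end{lemma}
\begin{proof}
Put $q_{i}(t)=\lceil t\lambda_{i}-1+1/k\rceil$.
Then $q_{i}(t)<t\lambda_{i}+1/k$, so the integer $\sum_{i}q_{i}(t)$ is at most $0$.
Define
$$q(t)=\sum_{i}q_{i}(t)\ran(s_{i})\quad\mbox{and}\quad\beta(t)=\Bigl(-\sum_{i}q_{i}(t)\Bigr)[e].$$
Condition (R1) is clear.
The ceiling function is lower semicontinuous, so $q_{i}(t)\leq q_{i}(t')$ for $t'$ near $t$.
Together with $[\ran(s_{i})]=[e]$, this gives (R2).
For small $t$ all the $q_{i}(t)$ vanish, which gives (R3).
\end{proof}

\begin{lemma}\label{lem:margins}
Let $A$ be a subset of one of the three kinds above.
Then every $\varphi\in B(A)$ can be rounded with margin equal to the weight of $A$.
\end{lemma}
\begin{proof}
Suppose first that $A=\{s\}$.
We may write $\varphi=\sum_{i}\lambda_{i}(\ran(se_{i})-e_{i})$ with pairwise orthogonal idempotents $e_{i}\leq\dom(s)$.
Apply Lemma~\ref{lem:finite} to each pair $se_{i},e_{i}$.
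The margins add up to at most $\frac{1}{2}(\ran(s)+\dom(s))\leq1$.

Suppose next that $A=G$ is a finite group of units.
Then $\varphi$ has sum zero over every $G$-orbit in $X$.
Let $x\in X$ have stabilizer $G_{x}$.
Choose a $G_{x}$-invariant clopen neighbourhood $e$ of $x$ such that its translates, indexed by $G/G_{x}$, are disjoint and $\varphi$ is constant on each of them.
Their union is a $G$-invariant clopen set.
Finitely many such sets cover $X$, and we make them disjoint by removing from each the earlier ones.
On each of the resulting sets, Lemma~\ref{lem:finite} applies with $k=|G:G_{x}|\leq|G|$.
The total margin is at most $1-1/|G|$.

Two cases remain, and we treat them together.
If $A$ is an infinite amenable group, we may assume that it is countable, because $\varphi$ involves only finitely many of its elements.
In this case let $R$ be the submonoid it generates and put $c=1$.
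If $A$ is an amenable submonoid, let $R=A$ and put $c=1+\eta$.
In both cases define
$$q(t)=\lceil t\varphi-c\rceil.$$
Then (R1) holds.
Also $q(t)<t\varphi$ everywhere, so $\mu(q(t))<0$ for every invariant mean $\mu$ of $R$.

Since $\varphi$ takes finitely many values, the discontinuities of $q$ in $(0,\infty)$ form a sequence $t_{1}<t_{2}<\cdots$ with no finite accumulation point.
At each of them $q(t_{i})$ is at most both one-sided limits $q(t_{i}\pm)$.
We construct $\beta(t)\in\T(R)$, constant between the $t_{i}$, so that $\mu(\beta(t))=-\mu(q(t))$ for all invariant means $\mu$ of $R$.
In the second case we also arrange that $\beta(t)$ is an order-unit.

Before the first discontinuity $q(t)\leq0$, and we put $\beta(t)=[-q(t)]$.
In the second case this equals $\uu$.
Given $\beta(t_{i}-)$, put
$$\beta(t_{i})=\beta(t_{i}-)+[q(t_{i}-)-q(t_{i})]\quad\mbox{and}\quad a=[q(t_{i}+)-q(t_{i})].$$
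For every invariant mean $\mu$ of $R$ we have
$$\mu(\beta(t_{i}))-\mu(a)=-\mu(q(t_{i}+))>0.$$
By Theorem~\ref{thm:quoted}(1) in the first case, and Proposition~\ref{prop:comparison} in the second, we can write $\beta(t_{i})=a+\beta(t_{i}+)$ with $\beta(t_{i}+)$ as required.
The images of the $\beta(t)$ under the natural homomorphism $\T(R)\to\T(S)$ satisfy (R2) and (R3).
\end{proof}

\begin{center}
{\bf Proof of Theorem~\ref{thm:weights}}
\end{center}

Let the subsets be $A_{1},\ldots,A_{r}$.
By Lemma~\ref{lem:separation}, there are $\varphi_{i}\in B(A_{i})$ whose sum is everywhere positive.
By Lemma~\ref{lem:margins}, this sum can be rounded with margin $n+1$.
Lemma~\ref{lem:time} completes the proof. \hfill$\Box$\\

The second result goes in the opposite direction.
It shows that the weight bound is attained in every Boolean monoid with a Tarski matrix, and by each free product of residually finite factors that the bound allows.

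\begin{theorem}[Realization]\label{thm:realization}
Suppose that $S$ has a Tarski matrix of degree $n$.
Let $\Gamma=G_{1}\ast\cdots\ast G_{r}$ be a free product of residually finite amenable groups with $-\chi(\Gamma)>n-1$.
Then there is a homomorphism $\rho\colon\Gamma\to\U(S)$ whose image has no invariant mean.
\end{theorem}
\begin{proof}
Replacing each infinite factor by a sufficiently large finite quotient preserves the strict inequality.
So we may assume that all the $G_{i}$ are finite.
Put $\kappa=-\chi(\Gamma)$.
The group $\Gamma$ is infinite and residually finite, so it has arbitrarily large finite quotients $\Omega$ in which every $G_{i}$ embeds.
As $\kappa>n-1$, we may choose one whose order $L$ satisfies
$$\kappa L+1\geq m+5,\quad\mbox{where }m=(n-1)(L+1)+1.$$

Form a bipartite graph whose vertices are the elements $\omega\in\Omega$ and the pairs $(G_{i}\omega,i)$, with an edge $(\omega,i)$ joining $\omega$ to $(G_{i}\omega,i)$.
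It is connected, because the $G_{i}$ generate $\Omega$.
Fix a spanning tree.
The number of edges outside the tree is
$$rL-\Bigl(L+\sum_{i=1}^{r}\frac{L}{|G_{i}|}-1\Bigr)=\kappa L+1\geq m+5.$$

Apply Lemma~\ref{lem:tower}, and index the elements $v_{1},\ldots,v_{L}$ by $\Omega$.
By Lemma~\ref{lem:units}, there are units $h_{1},\ldots,h_{m+4}$ of $eSe$ with no common invariant mean on $eSe$.
Label $m+4$ of the edges outside the tree by these units, and label one more by $v_{0}$.
For each $i$, choose a unit $w_{i}$ of $S$ that acts as follows.
\begin{itemize}
\item If $(\omega,i)$ has label $h_{k}$, then $w_{i}v_{\omega}x=v_{\omega}h_{k}x$ for $x\in e$.
\item If $(\omega,i)$ has label $v_{0}$, then $w_{i}$ exchanges $x$ and $v_{\omega}v_{0}x$ for $x\in f$.
\item All other points are fixed.
\end{itemize}
These prescriptions concern disjoint clopen sets, so they define a bijective $S$-map.
For $g\in G_{i}$, put
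$$\rho(g)=w_{i}\Bigl(f\vee\bigvee_{\omega\in\Omega}v_{g\omega}v_{\omega}^{-1}\Bigr)w_{i}^{-1}.$$
This is a homomorphism on each $G_{i}$, and so extends to a homomorphism $\rho\colon\Gamma\to\U(S)$.

Suppose that $\mu$ is a mean invariant under $\rho(\Gamma)$.
If $(\omega,i)$ is an edge of the tree, then $w_{i}$ fixes $\ran(v_{\omega})$ pointwise.
Hence, for every such edge,
\begin{equation}\label{eq:edge}
\mu(v_{\omega}P)=\mu(w_{i}v_{g\omega}P)\quad\mbox{for all $g\in G_{i}$ and all clopen $P\subseteq e$.}
\end{equation}
When $(g\omega,i)$ is also in the tree, this reads $\mu(v_{\omega}P)=\mu(v_{g\omega}P)$.
The tree is connected, so $\nu(P)=\mu(v_{\omega}P)$ does not depend on $\omega$.

Every vertex $(G_{i}\omega,i)$ lies on an edge of the tree.
So \eqref{eq:edge} gives $\nu(P)=\mu(w_{i}v_{\omega}P)$ for all edges $(\omega,i)$.
The edge labelled $h_{k}$ shows that $\nu(P)=\nu(h_{k}P)$.
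By the choice of the $h_{k}$, it follows that $\nu(e)=0$.
The edge labelled $v_{0}$, with $P=\ran(v_{0})$, now shows that $\mu(f)=\nu(P)=0$.
Thus $\mu(1)=L\nu(e)+\mu(f)=0$, a contradiction.
\end{proof}

We can now prove our main theorem.

\begin{theorem}[The Tarski alternative in each degree]\label{thm:main}
Let $S$ be a Boolean monoid and let $n\geq1$.
Let $\Gamma$ be any free product of finitely many residually finite amenable groups with $n-1<-\chi(\Gamma)\leq n$.
Then the following are equivalent.
\begin{enumerate}
\item There is no Tarski matrix of degree $n$ over $S$.
\item Any $n+1$ elements of $S$ have a common invariant mean.
\item Any $n$ amenable submonoids of $S$ have a common invariant mean.
\item Any $n+1$ amenable subgroups of $\U(S)$ have a common invariant mean.
\item The image of every homomorphism $\Gamma\to\U(S)$ has an invariant mean.
\end{enumerate}
\end{theorem}
\begin{proof}
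Assume (1), and take $\eta=1/(n+1)$.
The families in (2), (3) and (4) have total weight at most $n+1$.
In (5), the images of the factors of $\Gamma$ have total weight at most $1-\chi(\Gamma)\leq n+1$, and a mean invariant under them is invariant under the group they generate.
So (2)--(5) follow from Theorem~\ref{thm:weights}.

Now suppose that $(a_{ik})$ is a Tarski matrix of degree $n$.
Then (5) fails by Theorem~\ref{thm:realization}.
Applying that theorem to the free group of rank $n+1$, whose Euler characteristic is $-n$, gives $n+1$ units with no common invariant mean.
So (2) fails, and so does (4), since cyclic groups are amenable.
Finally, the $n$ rows of the matrix generate $n$ amenable submonoids by Example~\ref{ex:row}.
A common invariant mean $\mu$ for them would give
$$n+1=\sum_{i,k}\mu(\dom(a_{ik}))=\sum_{i,k}\mu(\ran(a_{ik}))\leq n.$$
So (3) fails.
\end{proof}

\begin{remark}
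Theorem~\ref{thm:quoted} is not needed for the equivalence of (1) and (2).
Nor is it needed for (5) when the factors are finite or infinite cyclic, since an infinite cyclic factor may be replaced by its generator in Theorem~\ref{thm:weights}.
\end{remark}

The means form a compact subset of $[0,1]^{E(S)}$, and invariance under an element is a closed condition.
So $S$ has an invariant mean as soon as each finite subset does.
Letting $n$ vary in the equivalence of (1) and (2) therefore recovers \cite[Theorem~3.13]{KLLR}.
When there is no invariant mean we obtain the following formulae, in which an {\em involution} is a unit $g$ with $g^{2}=1$.

\begin{corollary}\label{cor:degree}
Suppose that $S$ has no invariant mean, and let $\tau$ be the least degree of a Tarski matrix over $S$.
\begin{enumerate}
\item The least number of amenable submonoids with no common invariant mean is $\tau$.
\item The least number of elements with no common invariant mean is $\tau+1$, and they may be taken to be units.
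\item The least number of involutions with no common invariant mean is $2\tau+1$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), the rows of a Tarski matrix give a family of the stated size.
For (2) and (3), apply Theorem~\ref{thm:realization} to the free group of rank $\tau+1$ and to the free product of $2\tau+1$ groups of order two.
A smaller family would have total weight at most $\tau$, on taking $\eta$ small.
Theorem~\ref{thm:weights} would then give $\tau\uu\leq(\tau-1)\uu$.
This contradicts the choice of $\tau$ if $\tau\geq2$, and contradicts $0\neq1$ if $\tau=1$.
\end{proof}

\begin{remark}
Every value of $\tau$ occurs.
By \cite[Section~7]{AE}, the commutative monoid $\langle a\mid(n+1)a=na\rangle$ has an order-embedding into a clopen type semigroup that takes $a$ to the type of a clopen set.
The corresponding local monoid has $\tau=n$.
Thus the conditions in Theorem~\ref{thm:main} are genuinely different for different $n$.

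This also shows that (5) does not extend to all virtually free groups.
The group $F_{3}\times\mathbb{Z}/2\mathbb{Z}$ has Euler characteristic $-1$, but it maps onto $F_{3}$, and so acts without an invariant mean in any monoid with $\tau=2$.
\end{remark}

We finish with the case of degree one.
In \cite{KLLR}, a Boolean monoid is called {\em weakly paradoxical} if it contains two elements with domain $1$ and orthogonal ranges, that is, if it has a Tarski matrix of degree one.
The modular group $\mathbb{Z}/2\mathbb{Z}\ast\mathbb{Z}/3\mathbb{Z}$ has Euler characteristic $-1/6$, so Theorem~\ref{thm:main} gives an exact criterion for the classical paradox.

\begin{corollary}
A Boolean monoid is weakly paradoxical if, and only if, it has units $g$ and $h$ with $g^{2}=h^{3}=1$ that have no common invariant mean.
\end{corollary}

\end{document}
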